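\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\qf}{\mathfrak q}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\uf}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
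\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\hol}{\mathfrak{hol}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=\upshape(\roman*)}

\begin{document}

\title[Holonomy of Generalized Connections]{Holonomy of Generalized Connections on\\ Courant Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a restricted holonomy group for generalized connections on an arbitrary Courant algebroid and prove an Ambrose--Singer theorem for it. We then classify these groups for generalized Levi-Civita connections in definite signature: they are exactly the restricted Riemannian holonomy groups. Although such connections are not unique, we show that a generalized Riemannian metric on a transitive Courant algebroid has a holonomy algebra of its own. This algebra is again Riemannian, and it vanishes if and only if there is a flat Levi-Civita connection.
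\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Riemannian manifolds are organized by their holonomy. The theorem of Ambrose and Singer \cite{AS} says that the holonomy algebra is spanned by the curvature, and Berger \cite{Ber} used the Bianchi identity to cut the possibilities down to a short list. Flat spaces sit at one end of this classification and generic ones at the other. In between lie the symmetric spaces and the K\"ahler, quaternionic and exceptional geometries.

Generalized Riemannian geometry has metrics, Levi-Civita connections and a curvature tensor \cite{Gua,GF,GFS}, as well as torsion-free $G$-structures \cite{CD}. In supergravity the latter go by the name of generalized special holonomy, although Coimbra, Strickland-Constable and Waldram point out that the name is not backed by a notion of parallel transport or holonomy \cite[\S3.1]{CSW}. The flat end of the picture was studied by Cavalcanti, Pedregal and Rubio \cite{CPR}. For a natural family of connections on transitive Courant algebroids, they proved that flatness with nonzero 3-form forces a complete, 1-connected and irreducible base to be a compact simple Lie group. They noted that flatness need not produce parallel frames, and suggested that a notion of generalized holonomy should account for this.

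Parallel transport itself is not the difficulty. It is available for Lie algebroids \cite{Fer}, for anchored vector bundles \cite{Lan} and, in a higher form, for higher Lie algebroids \cite{HP}. However, the group of transports along all loops can have positive dimension for a flat connection \cite{Fer}, so it has to be cut down. On a Courant algebroid $E=V_+\oplus V_-$ the curvature $\Rcal(a,y)$ is only defined for $a\in V_+$ and $y\in V_-$, and one has to find the loops that it measures. There is also a second difficulty: a generalized metric has many Levi-Civita connections, and flat ones can coexist with non-flat ones \cite{CPR}.

The purpose of this paper is to construct generalized holonomy and to classify it. We single out a class of surfaces in $E$, which we call parallelograms. On an exact Courant algebroid they are the solutions of the wave map equation with torsion. Transport around them generates the restricted holonomy group, and our main result is the following.

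\begin{theorem*}
Let $E=V_+\oplus V_-$ be a generalized metric on any Courant algebroid, with definite pairing on $V_+$, and let $D$ be a generalized Levi-Civita connection. The restricted holonomy group of $D$ on $V_+$ is a connected Lie group whose Lie algebra is spanned by the parallel translates of the generalized curvature. As a representation, it is the product of a trivial factor and of irreducible factors, each of which is
\[
SO(n),\quad U(m),\quad SU(m),\quad Sp(m),\quad Sp(m)Sp(1),\quad G_2,\quad Spin(7),
\]
or the connected isotropy group of an irreducible Riemannian symmetric space. All such products occur.
\end{theorem*}

\noindent This is the content of Theorems \ref{thm:AS} and \ref{thm:berger}. The anchor is not assumed to have constant rank. Berger's own argument does not apply, because $\Rcal$ is not an algebraic curvature tensor. Our observation is that, for fixed $y$, the map $\Rcal(\cdot,y)$ satisfies the identity which governs the orthogonal part of \emph{Lorentzian} holonomy. The algebraic classification that we need is then a theorem of Leistner \cite{Lei}, which we use without reproving it.

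\medskip

The dependence on the connection is removed by our second result (Theorem \ref{thm:intrinsic}), which we phrase here for the exact Courant algebroid $\Tbb M$.

\begin{theorem*}
Let $(M,g)$ be a connected Riemannian manifold with a closed 3-form $H$. Among the holonomy algebras on $V_+$ of all metric generalized connections with pure-type torsion there is a smallest one. It is a Riemannian holonomy algebra and an ideal of the holonomy algebra of the Bismut connection. It is attained by a Levi-Civita connection, except possibly when it has a factor $\su(3)\subset\so(6)$ or $\gf_2\subset\so(7)$.
\end{theorem*}

\noindent On a closed manifold this algebra is computed by solving one linear elliptic equation, and for $H=0$ it is the Riemannian holonomy algebra. Our results concern holonomy representations and curvature. We do not claim a de Rham splitting of $M$, and for the symmetric factors what we prove in place of local symmetry is that the curvature is determined by the Ricci tensor.

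Section \ref{sec:curv} collects the curvature identities. In Section \ref{sec:hol} we define restricted holonomy and prove the Ambrose--Singer theorem, and Section \ref{sec:berger} contains the classification. Sections \ref{sec:metric} and \ref{sec:closed} deal with the holonomy of a generalized metric.

\bigskip
\noindent\textbf{Notation and conventions:} Everything is smooth. Elements and sections of $E$ are denoted by $u,v,w$, those of $V_+$ by $a,b,c$, and those of $V_-$ by $y$. We only discuss connections on $V_+$; the statements for $V_-$ follow by exchanging the two bundles. Since the sign of the pairing of $E$ can be reversed, definite will mean positive definite. A 3-form $\omega$ on $V_+$ is also regarded as an element of $V_+^*\otimes\so(V_+)$, via $\ip{\omega_ab}{c}=\omega(a,b,c)$.

\section{Curvature of adapted connections}\label{sec:curv}

We first fix the standard definitions.

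\begin{definition}
A \textbf{Courant algebroid} is a vector bundle $E\to M$ with a nondegenerate symmetric pairing, a bundle map $\rho:E\to TM$ and a bilinear bracket on $\Gamma(E)$ such that
\begin{align}
[u,[v,w]]&=[[u,v],w]+[v,[u,w]],\label{eq:C1}\\
\rho(u)\ip{v}{w}&=\ip{[u,v]}{w}+\ip{v}{[u,w]},\label{eq:C2}\\
\ip{[u,v]+[v,u]}{w}&=\rho(w)\ip{u}{v}.\label{eq:C3}
\end{align}
A \textbf{generalized metric} is an orthogonal decomposition $E=V_+\oplus V_-$. We write $u=u_++u_-$ accordingly.
\end{definition}

The axioms imply $[u,fv]=f[u,v]+(\rho(u)f)v$ and $\rho[u,v]=[\rho u,\rho v]$. For sections $a$ of $V_+$ and $y$ of $V_-$ we have $[a,y]=-[y,a]$. Hence the operators
\[
\nabla_yb:=[y,b]_+,\qquad \nabla_ay:=[a,y]_-
\]
are tensorial in the subscript and satisfy the Leibniz rule. They preserve the pairing, and we extend $\nabla_y$ to all tensor bundles of $V_+$.

\begin{definition}
An \textbf{adapted connection} is a linear map $D:\Gamma(V_+)\to\Gamma(E^*\otimes V_+)$ such that
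\[
D_u(fb)=fD_ub+(\rho(u)f)b,\qquad \rho(u)\ip{b}{c}=\ip{D_ub}{c}+\ip{b}{D_uc},\qquad D_y=\nabla_y .
\]
Its \textbf{torsion} $\Tcal\in\Gamma(\wedge^3V_+^*)$ and \textbf{curvature} $\Rcal\in\Gamma(V_+^*\otimes V_-^*\otimes\so(V_+))$ are
\begin{align*}
\Tcal(a,b,c)&:=\ip{D_ab-D_ba-[a,b]}{c}+\ip{D_ca}{b},\\
\Rcal(a,y)&:=D_aD_y-D_yD_a-D_{[a,y]}.
\end{align*}
It is \textbf{Levi-Civita} if $\Tcal=0$ and \textbf{flat} if $\Rcal=0$. It has \textbf{parallel torsion} if $\nabla_y\Tcal=0$ for all $y\in V_-$.
\end{definition}

A metric generalized connection on $E$ with pure-type torsion is the same as a pair of adapted connections, one on $V_+$ and one on $V_-$ \cite[Lem.~3.2]{GF}. It is torsion-free when both are Levi-Civita, and $\Rcal$ is the generalized curvature $\Rcal^+_D$ of \cite{GF,CPR}.

On $\Tbb M=TM\oplus T^*M$, twisted by a closed 3-form $H$, a metric $g$ gives $V_\pm=\{X^\pm:=X\pm gX\}$. Then $\nabla_{X^\mp}Y^\pm=(\nabla^\pm_XY)^\pm$, where $\nabla^\pm=\nabla^g\pm\frac12H$ are the Bismut connections \cite{Gua}.

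Adapted connections form a nonempty affine space modeled on $\Gamma(V_+^*\otimes\so(V_+))$. For $B$ in this space, the \textbf{Bianchator} is
\[
\Bi(B)(a,b,c):=\ip{B_ab}{c}+\ip{B_bc}{a}+\ip{B_ca}{b}.
\]
Thus $\Bi(\omega)=3\omega$ for a 3-form $\omega$. We abbreviate $\Rcal_y:=\Rcal(\cdot,y)\in V_+^*\otimes\so(V_+)$.

\begin{lemma}\label{lem:identities}
For every adapted connection $D$ and every $B\in\Gamma(V_+^*\otimes\so(V_+))$,
\begin{gather}
\Tcal^{D+B}=\Tcal^D+\Bi(B),\qquad \Rcal^{D+B}_y=\Rcal^D_y-\nabla_yB,\label{eq:change}\\
\Bi(\Rcal^D_y)=-\nabla_y\Tcal^D.\label{eq:bianchi}
\end{gather}
\end{lemma}

For $\Tcal=0$, equation \eqref{eq:bianchi} is the Bianchi identity of Garcia-Fernandez \cite[Prop.~4.1]{GF}. We prove the lemma in Appendix \ref{app:comp}. One consequence will be used several times: $D-\frac13\Tcal$ is always Levi-Civita, and it has the same curvature as $D$ when $D$ has parallel torsion.

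\section{The restricted holonomy group}\label{sec:hol}

In this section the signature is arbitrary, and $D$ is any adapted connection.

An \textbf{$E$-path} $\gamma$ is a piecewise smooth curve $u(t)$ in $E$, possibly with finitely many jumps, which covers a continuous curve $x(t)$ and satisfies $\rho(u)=\dot x$. In a local frame of $V_+$ we can write $D_u=\rho(u)+\theta(u)$, with $\theta$ a matrix of sections of $E^*$. As for Lie algebroids \cite{Fer}, the equation $\dot b+\theta(u)b=0$ is independent of the frame and defines an isometry $\tau_\gamma$ between the fibers of $V_+$ at the endpoints. Transport is compatible with concatenation, and the reversed path $-u(-t)$ gives the inverse. The transports along closed $E$-paths at $x$ form the \textbf{full holonomy group} $\Hol_x(D)$.

Along a path with values in $V_-$, transport on $V_+$ only involves $\nabla$. In the same way, $\nabla$ differentiates sections of $V_-$ along paths with values in $V_+$. The following notion therefore depends only on the generalized metric.

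\begin{definition}
A \textbf{parallelogram} is a pair $\Pi=(a,y)$ of maps $a:Q\to V_+$ and $y:Q\to V_-$, defined on a rectangle $Q=[0,s_0]\times[0,t_0]$ and covering the same map $x:Q\to M$, such that
\begin{equation}\label{eq:par}
\rho(a)=\partial_sx,\qquad \rho(y)=\partial_tx,\qquad \nabla_ta=0,\qquad \nabla_sy=0.
\end{equation}
Its \textbf{boundary} $\partial\Pi$ is the closed $E$-path at the corner $x(0,0)$ given by $a,y,-a,-y$ on the four sides of $Q$, traversed counterclockwise.
\end{definition}

On $\Tbb M$ the first two equations say that $a=(\partial_sx)^+$ and $y=(\partial_tx)^-$, and each of the other two becomes $\nabla^+_t\partial_sx=0$. This is the equation of motion of the two-dimensional sigma model in light-cone coordinates. The link between Courant algebroids, sigma models and flat connections on their worldsheets is due to \v Severa \cite{Sev1,Sev2}.

The next lemma says that parallelograms exist in all directions, and that on them the generalized curvature is an ordinary curvature.

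\begin{lemma}\label{lem:par}
\leavevmode
\begin{enumerate}
\item For all $a_0\in V_+$ and $y_0\in V_-$ over the same point, there is a parallelogram with $a(0,0)=a_0$ and $y(0,0)=y_0$.
\item On any parallelogram, the operators $D_s=\partial_s+\theta(a)$ and $D_t=\partial_t+\theta(y)$ define a connection on $x^*V_+$ with curvature $[D_s,D_t]=\Rcal(a,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take coordinates on $M$ and local frames $e_i$ of $V_+$ and $f_\alpha$ of $V_-$. Write $a=a^ie_i$, $y=y^\alpha f_\alpha$, $\rho_i=\rho(e_i)$ and $\rho_\alpha=\rho(f_\alpha)$, with summation over repeated indices. The last two equations in \eqref{eq:par} are the two components of
\begin{equation}\label{eq:MC}
(\partial_sy^\alpha)f_\alpha-(\partial_ta^i)e_i+a^iy^\alpha[e_i,f_\alpha]=0.
\end{equation}

For (i), consider \eqref{eq:MC} together with $\partial_sx=a^i\rho_i(x)$. This system prescribes $\partial_sx$, $\partial_sy^\alpha$ and $\partial_ta^i$ as smooth functions of $(x,a^i,y^\alpha)$. Impose $a^i(s,0)=a_0^i$ and $y^\alpha(0,t)=y_0^\alpha$, and let $x(0,t)$ be the integral curve of $y_0^\alpha\rho_\alpha$ through the given point. Picard iteration of the corresponding integral equations gives a continuous solution on a small square.

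This solution is smooth. Indeed, if it is $C^k$, then so are $\partial_sx$, $\partial_sy^\alpha$ and $\partial_ta^i$. The pair $(x,y^\alpha)$ solves an ordinary differential equation in $s$, which depends on the parameter $t$ through $a^i$ and the initial values. Hence $\partial_t(x,y^\alpha)$ exists and solves a linear equation with $C^k$ coefficients, so it is $C^k$. The same argument applies to $\partial_sa^i$, and the solution is $C^{k+1}$.

It remains to show that $z:=\partial_tx-y^\alpha\rho_\alpha(x)$ vanishes. We compute
\begin{align*}
\partial_sz&=\partial_t(a^i\rho_i)-\partial_s(y^\alpha\rho_\alpha)\\
&=(\partial_ta^i)\rho_i-(\partial_sy^\alpha)\rho_\alpha-a^iy^\alpha[\rho_i,\rho_\alpha]+a^i\,d\rho_i(z)=a^i\,d\rho_i(z),
\end{align*}
where the last step is the image of \eqref{eq:MC} under $\rho$. Since $z(0,t)=0$, we get $z=0$.

For (ii), the operators are independent of the frame by the first two equations in \eqref{eq:par}. It suffices to evaluate the curvature on the pullback of a section $b$. By \eqref{eq:MC},
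\begin{align*}
[D_s,D_t]b&=(\partial_sy^\alpha)D_{f_\alpha}b-(\partial_ta^i)D_{e_i}b+a^iy^\alpha[D_{e_i},D_{f_\alpha}]b\\
&=a^iy^\alpha\big([D_{e_i},D_{f_\alpha}]-D_{[e_i,f_\alpha]}\big)b.\qedhere
\end{align*}
\end{proof}

\begin{definition}
The \textbf{restricted holonomy group} $\Hol^0_x(D)$ is the subgroup of $\Hol_x(D)$ generated by the elements $\tau_\gamma^{-1}\tau_{\partial\Pi}\tau_\gamma$, where $\Pi$ is a parallelogram and $\gamma$ is an $E$-path from $x$ to its corner.
\end{definition}

This is a normal subgroup of $\Hol_x(D)$. With Lemma \ref{lem:par} at hand, the classical lasso argument \cite[Ch.~II]{KN} can be carried out.

\begin{theorem}\label{thm:AS}
The group $\Hol^0_x(D)$ is a connected Lie subgroup of $O(V_{+,x})$. Its Lie algebra is
\begin{equation}\label{eq:AS}
\hol_x(D)=\operatorname{span}\{\tau_\gamma^{-1}\,\Rcal(a,y)\,\tau_\gamma\},
\end{equation}
where $\gamma$ runs over the $E$-paths starting at $x$, and $a\in V_+$, $y\in V_-$ lie over the endpoint of $\gamma$. In particular, $D$ is flat if and only if $\Hol^0_x(D)$ is trivial for all $x$.
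\end{theorem}

\begin{proof}
Denote the right-hand side of \eqref{eq:AS} by $\sfr$. Fix a parallelogram $\Pi$ and an $E$-path $\gamma$ from $x$ to its corner. Identify the fiber of $V_+$ over $(s,t)\in Q$ with $V_{+,x}$ by transport along $\gamma$, then along the side $s=0$, and then in the $s$-direction. In this trivialization $D_s=\partial_s$ and $D_t=\partial_t+A$, with $A(0,t)=0$. By Lemma \ref{lem:par}(ii), $\partial_sA$ is a parallel translate of $\Rcal(a,y)$, so $A$ takes values in $\sfr$. The generator $h(s,t)$ of $\Hol^0_x(D)$ defined by $\gamma$ and the restriction of $\Pi$ to $[0,s]\times[0,t]$ satisfies
\begin{equation}\label{eq:ode}
\partial_th=-Ah,\qquad h(s,0)=1.
\end{equation}

Thus every generator is joined to the identity by a smooth curve in $\Hol^0_x(D)$. By Yamabe's theorem \cite{Yam}, an arcwise connected subgroup of a Lie group is a connected Lie subgroup. Let $\hol_x(D)$ be its Lie algebra. It contains $\partial_th(s,0)=-A(s,0)$ for all $s$, and hence also
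\[
\partial_sA(0,0)=\tau_\gamma^{-1}\,\Rcal\big(a(0,0),y(0,0)\big)\,\tau_\gamma .
\]
By Lemma \ref{lem:par}(i), this gives $\sfr\subseteq\hol_x(D)$.

The space $\sfr$ is invariant under conjugation by $\Hol_x(D)$. It is therefore an ideal of $\hol_x(D)$, and in particular a Lie algebra. By \eqref{eq:ode}, every generator lies in the connected subgroup with Lie algebra $\sfr$. So $\hol_x(D)\subseteq\sfr$.
\end{proof}

\begin{remark*}
Parallel frames are controlled by $\Hol$, and flatness by $\Hol^0$. The two groups can have different dimensions, which explains the phenomenon noted in \cite{CPR}. On a compact simple Lie group with its Cartan 3-form $H$, the canonical Levi-Civita connection has $D_{X^-}=\nabla^+_X$ and $D_{X^+}=\nabla^+_X-\frac13H_X$. It is flat, so $\Hol^0$ is trivial. Yet the constant $E$-path $X^+-X^-$ is closed and has transport $\exp(\frac13H_X)$, so $\Hol$ contains the adjoint group.
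\end{remark*}

\section{The Berger list}\label{sec:berger}

We begin with the algebraic input. Let $W$ be a Euclidean vector space with orthonormal basis $e_j$. For a subalgebra $\hf\subseteq\so(W)$ and for $P\in W^*\otimes\so(W)$, set
\[
\Pcal(\hf):=\{P\in W^*\otimes\hf:\Bi(P)=0\},\qquad \ric(P):=\sum_jP(e_j)e_j\in W.
\]
In generalized geometry, $\Pcal(\hf)$ appears as the generalized first prolongation, which parametrizes connections with given torsion \cite{CD}. In Lorentzian geometry it is a space of curvature tensors, and $\hf$ is called a \textbf{weak Berger algebra} if it is spanned by the images of the elements of $\Pcal(\hf)$.

Recall that an irreducible Riemannian holonomy algebra is of one of two kinds \cite{Ber,Joy}. We say that it is of \textbf{symmetric type} if it is the isotropy algebra of a non-flat irreducible symmetric space. This includes $\so(n)$, $\uf(m)$ and $\spf(m)\oplus\spf(1)$. Otherwise it is one of $\su(m)$, $\spf(m)$, $\gf_2$ and $\spin(7)$, and we call it \textbf{special}. A \textbf{Riemannian holonomy algebra} is a subalgebra $\hf\subseteq\so(W)$ with orthogonal decompositions
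\begin{equation}\label{eq:split}
W=W_0\oplus W_1\oplus\dots\oplus W_k,\qquad \hf=\hf_1\oplus\dots\oplus\hf_k,
\end{equation}
in which each factor $\hf_i\subseteq\so(W_i)$ is of one of these two kinds.

\begin{theorem}[Leistner \cite{Lei}, Galaev \cite{Gal}]\label{thm:LG}
\leavevmode
\begin{enumerate}
\item Every weak Berger algebra $\hf\subseteq\so(W)$ is a Riemannian holonomy algebra, and $\Pcal(\hf)=\bigoplus_i\Pcal(\hf_i)$.
\item If $\hf$ is special, then $\ric$ vanishes on $\Pcal(\hf)$.
\item If $\hf$ is of symmetric type, then $\ric$ is injective on $\Pcal(\hf)$, unless $\hf$ is $\so(n)$ with $n\geq3$, or $\uf(m)$ or $\spf(m)\oplus\spf(1)$ with $m\geq2$. In the last two cases its kernel is $\Pcal(\su(m))$ and $\Pcal(\spf(m))$, respectively.
\end{enumerate}
\end{theorem}

Part (i) is the main algebraic result of \cite{Lei}, and parts (ii) and (iii) are contained in \cite[Table~1]{Gal}. For $\hf$ of symmetric type, $\ric:\Pcal(\hf)\to W$ is also surjective. Indeed, the curvature tensor $R$ of the symmetric space gives elements $R(\cdot,w)\in\Pcal(\hf)$, and it is Einstein with nonzero constant.

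We will also need the following Weitzenb\"ock-type fact.

\begin{lemma}\label{lem:forms}
Let $\omega\in\wedge^pW^*$, with $p\geq2$, be $\hf$-invariant, and assume that $\sum_j\omega(e_j,Ae_j,\dots)=0$ for all $A\in\hf$. Then $i_{\ric(P)}\omega=0$ for all $P\in\Pcal(\hf)$.
\end{lemma}

\begin{proof}
Evaluate $P(e_j)\cdot\omega=0$ on $(e_j,w_2,\dots,w_p)$ and sum over $j$. This gives
\[
\omega(\ric(P),w_2,\dots,w_p)=-\sum_{l=2}^p\sum_j\omega(e_j,w_2,\dots,P(e_j)w_l,\dots,w_p).
\]
The inner sum depends only on the skew-symmetric part of the map $w\mapsto P(w)w_l$. Since $\Bi(P)=0$, this part is $\frac12P(w_l)\in\hf$, so the sum vanishes.
\end{proof}

From now on, except in the appendices, the pairing is definite on $V_+$, and $W=V_{+,x}$.

\begin{theorem}\label{thm:berger}
Let $D$ be a Levi-Civita connection or, more generally, an adapted connection with parallel torsion. Then $\hol_x(D)$ is a Riemannian holonomy algebra for every $x\in M$. Conversely, every Riemannian holonomy algebra arises from a Levi-Civita connection on an exact Courant algebroid.
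\end{theorem}

\begin{proof}
For an $E$-path $\gamma$ starting at $x$ and $y\in V_-$ over its endpoint, define
\begin{equation}\label{eq:P}
P_{\gamma,y}(a):=\tau_\gamma^{-1}\,\Rcal(\tau_\gamma a,y)\,\tau_\gamma,\qquad a\in W.
\end{equation}
By Theorem \ref{thm:AS}, these maps take values in $\hol_x(D)$ and their images span it. As $\tau_\gamma$ is an isometry, \eqref{eq:bianchi} gives $\Bi(P_{\gamma,y})=-\tau_\gamma^*\nabla_y\Tcal=0$. So $\hol_x(D)$ is a weak Berger algebra, and Theorem \ref{thm:LG}(i) applies.

For the converse, take a Riemannian manifold with the given holonomy, $H=0$, and $D_u=\nabla^g_{\rho(u)}$ on $V_+\cong TM$. This is a Levi-Civita connection, its transport is the Riemannian one, and $\Rcal(X^+,Y^-)=R^g(X,Y)$. Now compare \eqref{eq:AS} with the classical Ambrose--Singer theorem.
\end{proof}

We give two consequences. The first one restricts torsion-free generalized $G$-structures: if $D$ preserves a reduction of $V_+$ to a group with Lie algebra $\gf$, then $\hol_x(D)\subseteq\gf$. Its algebraic content is also noted in \cite[\S3]{Gal}.

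\begin{corollary}\label{cor:G}
Let $D$ have parallel torsion, and let $\gf\subseteq\so(W)$ be an irreducible subalgebra containing $\hol_x(D)$. Then $\hol_x(D)=0$, or $\gf$ is a Riemannian holonomy algebra, or $\gf=\spf(m)\oplus\uf(1)$.
\end{corollary}

\begin{proof}
Suppose that $\hol_x(D)\neq0$. Then $\Pcal(\gf)\neq0$, and the images of its elements span a nonzero ideal $\gf'$, which is a weak Berger algebra. Its orthogonal complement $\gf''$ in $\gf$ commutes with it, so $\gf$ preserves the decomposition \eqref{eq:split} associated to $\gf'$. Hence $\gf'$ is an irreducible Riemannian holonomy algebra.

If $\gf''\neq0$, then it annihilates no nonzero vector, by irreducibility. Lemma \ref{lem:forms}, applied to the elements of $\gf''$, shows that $\ric$ vanishes on $\Pcal(\gf')$. So $\gf'$ is special. The centralizers of $\su(m)$ for $m\geq3$, of $\spf(m)$, of $\gf_2$ and of $\spin(7)$ are $\uf(1)$, $\spf(1)$, $0$ and $0$. Thus $\gf$ is $\uf(m)$, $\spf(m)\oplus\uf(1)$ or $\spf(m)\oplus\spf(1)$.
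\end{proof}

The second one concerns the \textbf{generalized Ricci tensor}
\[
\Ric(y,b):=\tr\big(a\mapsto\Rcal(a,y)b\big)=-\ip{\ric(\Rcal_y)}{b}.
\]
Part (i) is the holonomy version of the known fact that the Killing spinor equations imply Ricci-flatness \cite{GF}.

\begin{corollary}\label{cor:ricci}
Let $D$ have parallel torsion, and decompose $\hol_x(D)$ as in \eqref{eq:split}.
\begin{enumerate}
\item If all the factors are special, then $\Ric=0$ at $x$.
\item If $\Ric=0$ on $M$, then each factor is special or is $\so(n)$ with $n\geq3$.
\item If $\hf_i$ is of symmetric type and is not $\so(n)$, $\uf(m)$ or $\spf(m)\oplus\spf(1)$, then the $\hf_i$-component of $\Rcal$ at $x$ is determined by $\Ric$ at $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
At $x$ we have $\Rcal_y\in\bigoplus_i\Pcal(\hf_i)$, and $\ric$ maps $\Pcal(\hf_i)$ to $W_i$. So (i) and (iii) follow from Theorem \ref{thm:LG}. In (ii), all the maps \eqref{eq:P} are annihilated by $\ric$, and hence so are their components in each $\Pcal(\hf_i)$. The images of these components span $\hf_i$. By Theorem \ref{thm:LG}(iii), this excludes every algebra of symmetric type other than $\so(n)$ with $n\geq 3$.
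\end{proof}

\begin{remark*}
All algebras of symmetric type already occur when $M$ is a point. Let $\gf=\lf\oplus\mf$ be a compact irreducible symmetric pair. Take $E=\gf\oplus\gf$, with opposite invariant pairings on the two summands, and $V_+=\{(v,\lambda v):v\in\mf\}$ with $0<\lambda<1$. These data are familiar from the $\lambda$-deformation of sigma models. The adapted connection with $D_a=0$ is Levi-Civita, and every $D_u$ lies in $\ad\lf\subseteq\so(\mf)$. For $a=(v,\lambda v)$ and $y=(\lambda w,w)$ with $v,w\in\mf$, we get $\Rcal(a,y)=-\lambda\ad[v,w]$. Hence $\hol(D)=\ad\lf$.
\end{remark*}

\section{The holonomy of a generalized metric}\label{sec:metric}

We now ask how much of the holonomy is forced by the generalized metric alone. In this section and the next, we assume that $M$ is connected and that $\rho(V_-)=TM$. This covers the admissible Riemannian generalized metrics on transitive Courant algebroids considered in \cite{CPR}, as well as quadratic Lie algebras.

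Let $K\subseteq O(W)$ be the group of transports along closed $E$-paths at $x$ with values in $V_-$, and let $\kf$ be the Lie algebra of the arc component of its identity. The group $K$ depends only on $\nabla$, so it is contained in $\Hol_x(D)$ for every adapted $D$. On $\Tbb M$ it is the holonomy group of the Bismut connection $\nabla^+$.

Choose a bundle map $\sigma:TM\to V_-$ with $\rho\sigma=1$, and define an adapted connection by
\[
D^0_u:=\nabla_{u_-+\sigma\rho(u_+)}.
\]
Every transport of $D^0$ is a transport along a path in $V_-$. Thus $\Hol_x(D^0)=K$ and $\hol_x(D^0)\subseteq\kf$. A $K$-invariant subspace of a tensor space of $W$ extends, by such transports, to a subbundle preserved by $D^0$. We use the same letter for both. The subbundle is smooth because it is parallel for the ordinary connection $\nabla_{\sigma(\cdot)}$. Likewise, $K$-equivariant linear maps extend to bundle maps that commute with $\nabla$. Since $K$ acts orthogonally, invariant subspaces have invariant complements, and equivariant surjections have equivariant right inverses.

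We say that a $K$-invariant subspace $\sfr\subseteq\so(W)$ \textbf{carries} an adapted connection $D$ if $\Rcal^D$ takes values in the subbundle $\sfr$. By Theorem \ref{thm:AS}, $\hol_x(D)$ is $K$-invariant and carries $D$.

\begin{lemma}\label{lem:intersection}
If $\sfr_1$ and $\sfr_2$ carry adapted connections, then so does $\sfr_1\cap\sfr_2$.
\end{lemma}

\begin{proof}
Let $\sfr_i$ carry $D^i$, and write $D^2=D^1+B$. Choose a $K$-invariant decomposition
\[
\so(W)=(\sfr_1\cap\sfr_2)\oplus\mf_1\oplus\mf_2\oplus\mf_3,\qquad \sfr_i=(\sfr_1\cap\sfr_2)\oplus\mf_i\quad(i=1,2),
\]
and let $\pi$ be the projection onto $\mf_1$. By \eqref{eq:change}, $\nabla(\pi B)=\pi(\Rcal^1-\Rcal^2)=\pi\Rcal^1$. So the curvature of $D^1+\pi B$ is $\Rcal^1-\pi\Rcal^1$, which takes values in $\sfr_1\cap\sfr_2$.
\end{proof}

\begin{definition}
The \textbf{holonomy algebra of the generalized metric}, denoted by $\hol_x(V_+)$, is the smallest $K$-invariant subspace of $\so(W)$ that carries an adapted connection.
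\end{definition}

By \eqref{eq:change}, the class of $\Rcal$ modulo the image of $\nabla$ does not depend on $D$. It is an analogue of the Atiyah class of a Lie pair \cite{CSX}, and $\hol_x(V_+)$ is the smallest space of coefficients in which it can be represented.

\begin{theorem}\label{thm:intrinsic}
Let $\hf:=\hol_x(V_+)$.
\begin{enumerate}
\item $\hf$ is an ideal of $\kf$, and $\hf\subseteq\hol_x(D)$ for every adapted connection $D$.
\item There is an adapted connection $D$ with parallel torsion and $\hol_x(D)=\hf$. In particular, $\hf$ is a Riemannian holonomy algebra.
\item In terms of \eqref{eq:split}, this connection can be chosen so that its torsion at $x$ is $\sum_{i\geq 1}\Tcal_i$, where $\Tcal_i$ is an $\hf_i$-invariant 3-form on $W_i$ which vanishes unless $\hf_i$ is $\su(3)\subset\so(6)$ or $\gf_2\subset\so(7)$.
\item The forms $\Tcal_i$ obtained in this way depend only on the generalized metric. They all vanish if and only if there is a Levi-Civita connection with holonomy algebra $\hf$.
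\end{enumerate}
In particular, $V_+$ admits a flat Levi-Civita connection if and only if $\hf=0$.
\end{theorem}

\begin{proof}
The inclusion in (i) holds because $\hol_x(D)$ carries $D$. For $D=D^0$ it gives $\hf\subseteq\kf$, and a $K$-invariant subspace of $\kf$ is an ideal.

Let $\nf$ be the normalizer of $\hf$ in $\so(W)$. It is $K$-invariant and contains $\kf$. Call an adapted connection \emph{normal} if it preserves the subbundle $\hf$ or, equivalently, if it is $D^0+B$ with $B$ taking values in $\nf$. We claim that
\begin{equation}\label{eq:normal}
\hol_x(D)=\hf\quad\Longleftrightarrow\quad D\text{ is normal and is carried by }\hf.
\end{equation}
The implication from right to left follows from \eqref{eq:AS} and (i). Conversely, if $\hol_x(D)=\hf$, then $\hf$ carries $D$ and is normalized by $\Hol_x(D)$. Any $E$-path can be completed to a loop at $x$ by paths in $V_-$, whose transports preserve the subbundle $\hf$. So all transports of $D$ preserve it, and $D$ is normal.

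Now let $D'=D^0+B$ be carried by $\hf$. Then $\nabla B=\Rcal^{D^0}-\Rcal^{D'}$ takes values in $\kf\subseteq\nf$. Replacing $B$ by its orthogonal projection to $\nf$ therefore does not change the curvature, and we may assume that $D'$ is normal. Consider the $K$-invariant subspaces
\[
\Lambda_\hf:=\Bi(W^*\otimes\hf)\subseteq\Lambda_\nf:=\Bi(W^*\otimes\nf)\subseteq\wedge^3W^*.
\]
Split the torsion of $D'$ as $\alpha+\beta+\Tcal$, where $\alpha$, $\beta$ and $\Tcal$ are sections of $\Lambda_\hf$, $\Lambda_\nf\cap\Lambda_\hf^\perp$ and $\Lambda_\nf^\perp$, respectively. By \eqref{eq:bianchi}, $\nabla_y(\alpha+\beta+\Tcal)$ lies in $\Lambda_\hf$. Hence $\nabla\beta=0$ and $\nabla\Tcal=0$.

Using equivariant right inverses of $\Bi$, write $\alpha=\Bi(B_1)$ and $\beta=\Bi(B_2)$, where $B_1$ takes values in $\hf$, $B_2$ takes values in $\nf$, and $\nabla B_2=0$. The connection
\[
D:=D'-B_1-B_2
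\]
is normal, its torsion is $\Tcal$, and its curvature $\Rcal^{D'}+\nabla B_1$ takes values in $\hf$. By \eqref{eq:normal} and Theorem \ref{thm:berger}, this proves (ii).

For (iii), we work at $x$. The form $\Tcal$ is $K$-invariant, hence $\hf$-invariant. Since $\Tcal\perp\Lambda_\nf$, the element $i_w\Tcal\in\so(W)$ is orthogonal to $\nf$ for all $w\in W$. If $w\in W_0$, then $i_w\Tcal$ commutes with $\hf$, so it also lies in $\nf$ and must vanish. A component of $\Tcal$ with exactly one leg in some $W_i$, $i\geq1$, vanishes by $\hf_i$-invariance. Thus $\Tcal=\sum_{i\geq1}\Tcal_i$, with $\Tcal_i\in\wedge^3W_i^*$ invariant.

If $\hf_i$ is of symmetric type, then $\ric(\Pcal(\hf_i))=W_i$, and Lemma \ref{lem:forms} gives $\Tcal_i=0$. The groups $Sp(m)$ and $Spin(7)$ contain $-1$, so they fix no nonzero 3-form. The $SU(m)$-invariant forms are generated by the K\"ahler form and the real and imaginary parts of the complex volume form, so there are nonzero invariant 3-forms only for $m=3$. This leaves $\su(3)$ and $\gf_2$.

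Finally, by \eqref{eq:change}, all normal connections have the same torsion component in $\Lambda_\nf^\perp$, namely $\Tcal$. Hence $\Tcal$ depends only on the generalized metric. By \eqref{eq:normal}, a Levi-Civita connection with holonomy algebra $\hf$ is normal, so its existence forces $\Tcal=0$. Conversely, if $\Tcal$ vanishes at $x$, then it vanishes everywhere and $D$ is such a connection.
\end{proof}

Call $V_+$ \textbf{Ricci-flat} if some adapted connection has $\Ric=0$. This connection can be taken to be Levi-Civita, since $\ric$ vanishes on 3-forms. On $\Tbb M$, with $\dim M\geq2$, the condition says that the Ricci tensor of $\nabla^+$ equals $\nabla^+\xi$ for some 1-form $\xi$. It holds in particular for gradient steady generalized Ricci solitons \cite{GFS}.

\begin{corollary}\label{cor:soliton}
If $V_+$ is Ricci-flat, then each factor of $\hol_x(V_+)$ is special or is $\so(n)$ with $n\geq3$. If all the factors are special, then $V_+$ is Ricci-flat.
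\end{corollary}

\begin{proof}
Let $D$ be as in Theorem \ref{thm:intrinsic}(ii). The second claim is Corollary \ref{cor:ricci}(i), applied at every point. For the first, let $D+B$ have $\Ric=0$, so that $\ric(\Rcal^D_y)=\nabla_y\ric(B)$. The left-hand side lies in the $K$-invariant subspace $Z:=\ric(\Pcal(\hf))$. Hence the equation still holds when $\ric(B)$ is replaced by its orthogonal projection $\xi$ to $Z$. Choose a section $B'$ of $\Pcal(\hf)$ with $\ric(B')=\xi$. Then $D+B'$ has the same torsion as $D$, has $\Ric=0$, and has holonomy algebra $\hf$ by \eqref{eq:normal}. Now apply Corollary \ref{cor:ricci}(ii).
\end{proof}

\section{On closed manifolds}\label{sec:closed}

The definition of $\hol_x(V_+)$ involves all adapted connections at once. When $M$ is closed, a single curvature tensor suffices.

Fix a volume density on $M$ and a Euclidean fiber metric on $V_-$. On $\Tbb M$ both are supplied by $g$. For a tensor bundle $F$ of $V_+$, the operator $\nabla:\Gamma(F)\to\Gamma(V_-^*\otimes F)$ has injective symbol, because $\rho(V_-)=TM$. So $\nabla^*\nabla$ is elliptic and
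\begin{equation}\label{eq:hodge}
\Gamma(V_-^*\otimes F)=\operatorname{im}\nabla\oplus\ker\nabla^*.
\end{equation}
By \eqref{eq:change}, the component of $\Rcal^D$ in $\ker\nabla^*$ is independent of $D$. We call it the \textbf{harmonic curvature} $\Rcal^h$. Explicitly, $\Rcal^h=\Rcal^D-\nabla B$, where $\nabla^*\nabla B=\nabla^*\Rcal^D$.

\begin{proposition}\label{prop:harmonic}
Let $M$ be closed. Then $\Rcal^h$ is the curvature of a Levi-Civita connection, and $\hol_x(V_+)$ is spanned by the translates to $x$, along paths in $V_-$, of the values of $\Rcal^h$. In particular, a flat Levi-Civita connection exists if and only if $\Rcal^h=0$.
\end{proposition}

\begin{proof}
The bundle maps induced by $K$-equivariant maps, and their adjoints, commute with $\nabla$. So they preserve both summands of \eqref{eq:hodge}. The tensor $\Rcal^h$ is the curvature of an adapted connection $D$. Its torsion satisfies $\nabla\Tcal=-\Bi(\Rcal^h)$, which lies in both summands and therefore vanishes. Thus $D-\frac13\Tcal$ is Levi-Civita with curvature $\Rcal^h$.

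The span in the statement is $K$-invariant and carries $D$, so it contains $\hol_x(V_+)$. Conversely, let $\pi$ be the orthogonal projection onto $\hol_x(V_+)^\perp$. Some adapted connection has $\pi\Rcal=0$. Hence $\pi\Rcal^h$ lies in both summands of \eqref{eq:hodge}, and it vanishes.
\end{proof}

We finish by showing that $\hol_x(V_+)$ extends Riemannian holonomy, and that the list in Theorem \ref{thm:intrinsic} cannot be shortened.

\begin{theorem}\label{thm:riem}
Let $(M,g)$ be a closed connected Riemannian manifold, and consider $\Tbb M$ with $H=0$. Then $\hol_x(V_+)$ is the holonomy algebra of $g$. Consequently, every Riemannian holonomy algebra is the holonomy algebra of a generalized metric over a closed manifold.
\end{theorem}

\begin{proof}
Identify $V_\pm$ with $TM$. Then $\nabla=\nabla^g$, the algebra $\kf$ is the holonomy algebra of $g$, and $\Rcal^{D^0}=R^g$. Let $\hf=\hol_x(V_+)$, and let $\qf$ be its orthogonal complement in $\kf$, so that $[\qf,\hf]=0$. The span $U$ of $\qf W$ is $K$-invariant. It defines a parallel distribution, and hence a local Riemannian factor of $M$. Also $\qf\subseteq\so(U)$.

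Let $D=D^0+B$ be as in Theorem \ref{thm:intrinsic}(ii), so that
\begin{equation}\label{eq:RgB}
R^g(\cdot,Y)-\nabla_YB\in\Pcal(\hf)\qquad\text{for all }Y.
\end{equation}
By Lemma \ref{lem:forms}, $\qf$ annihilates $\ric(\Pcal(\hf))$, which is therefore orthogonal to $U$. Apply $\ric$ to \eqref{eq:RgB} and project to $U$. This gives $S=\nabla\xi$, where $S$ is the Ricci endomorphism of the factor $U$, extended by zero, and $\xi$ is the projection of $-\ric(B)$ to $U$.

Put $r=\tr S=\dv\xi$. The contracted Bianchi identity of the factor gives $\dv S=\frac12\nabla r$, while the Ricci identity for $\xi$ gives $\dv S=\nabla r+S\xi$. Hence $\nabla r=-2S\xi$. Taking the divergence,
\[
\Delta r+g(\xi,\nabla r)=-2|S|^2\leq0.
\]
Since $M$ is closed, the strong maximum principle shows that $r$ is constant. So $S=0$.

The factor $U$ is thus Ricci-flat, and its curvature tensor is divergence-free by the second Bianchi identity. The same then holds for the $\qf$-component $R_\qf$ of $R^g$. On the other hand, \eqref{eq:RgB} gives $R_\qf(X,Y)=(\nabla_YB_\qf)_X$. Integration by parts yields $\int_M|R_\qf|^2=0$. By the classical Ambrose--Singer theorem, $\qf=0$.

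For the last claim, each irreducible Riemannian holonomy algebra is realized by a compact symmetric space or by a closed manifold of special holonomy \cite{Joy}. Take products of these and of a flat torus.
\end{proof}

\begin{remark*}
Closedness cannot be replaced by completeness. Hamilton's cigar \cite{Ham} is a complete surface with Gauss curvature $\kappa>0$ and a vector field $\xi$ such that $\nabla^g\xi=\kappa\,\mathrm{Id}$. The tensor $B_XZ=g(\xi,Z)X-g(X,Z)\xi$ satisfies $\Bi(B)=0$ and $(\nabla_YB)_X=R^g(X,Y)$. Hence $D^0+B$ is a flat Levi-Civita connection, although the Riemannian holonomy algebra is $\so(2)$.
\end{remark*}

\appendix

\section{The pseudo-Riemannian case}\label{app:pseudo}

When $V_+$ is indefinite, Theorem \ref{thm:AS} still holds, and the proof of Theorem \ref{thm:berger} still shows that $\hol_x(D)$ is a weak Berger algebra. What fails is complete reducibility. In the irreducible case, however, no new complex types appear.

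\begin{proposition}
Let $V_+$ have rank $n$ and any signature, and let $D$ have parallel torsion. Suppose that the Lie algebra $\gf$ of the arc component of the identity in $\Hol_x(D)$ acts irreducibly. Then $\hol_x(D)\otimes\C$ is conjugate under $O(n,\C)$ to the complexification of a Riemannian holonomy algebra.
\end{proposition}

\begin{proof}
Since $\gf$ has a faithful irreducible representation, it is reductive. By Schur's lemma, its center lies in a subfield $\R$ or $\C$ of the commutant. The center consists of traceless maps, so it is $0$ or $\R J$ with $J^2=-1$. The ideal $\hf=\hol_x(D)$ is therefore semisimple, or the sum of a semisimple algebra and $\R J$. In both cases $\hf\otimes\C$ is the Lie algebra of a connected reductive algebraic subgroup of $SO(n,\C)$.

After conjugation, a maximal compact subgroup of this group lies in $SO(n)$. Its Lie algebra $\hf_c$ is a real form of $\hf\otimes\C$. The space $\Pcal$ is the kernel of a linear map, so it commutes with complexification. Thus $\hf_c$ is a weak Berger algebra because $\hf$ is one, and Theorem \ref{thm:LG}(i) applies to it.
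\end{proof}

\section{Computations}\label{app:comp}

\begin{proof}[Proof of Lemma \ref{lem:identities}]
The formula for the torsion follows from the definition. For the curvature,
\[
\Rcal^{D+B}(a,y)-\Rcal^D(a,y)=B_a\nabla_y-\nabla_yB_a-B_{[a,y]_+}=-(\nabla_yB)_a,
\]
where the products are compositions of operators and we used $[a,y]_+=-\nabla_ya$. This proves \eqref{eq:change}.

It follows that $\Bi(\Rcal_y)+\nabla_y\Tcal$ is independent of $D$. So it suffices to prove \eqref{eq:bianchi} locally and for one connection. Take local frames of $V_+$ and $V_-$ with constant pairings, and let $a,b,c,y$ be members of these frames. By \eqref{eq:C2} and \eqref{eq:C3}, $C(u,v,w):=\ip{[u,v]}{w}$ is totally skew-symmetric on members of the frames.

Choose $D$ with $D_ab=0$ for all $a,b$ in the frame of $V_+$. Then $\Tcal(a,b,c)=-C(a,b,c)$. Writing $\sum$ for the cyclic sum over $a,b,c$, we have
\begin{align*}
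\Bi(\Rcal_y)(a,b,c)&=\sum\rho(a)C(y,b,c)+\sum\ip{[y,a]_-}{[b,c]},\\
(\nabla_y\Tcal)(a,b,c)&=-\rho(y)C(a,b,c)+\sum\ip{[y,a]_+}{[b,c]}.
\end{align*}
We must therefore show that
\begin{equation}\label{eq:jac}
\rho(y)C(a,b,c)=\sum\rho(a)C(y,b,c)+\sum\ip{[y,a]}{[b,c]}.
\end{equation}
By \eqref{eq:C2} and \eqref{eq:C1}, the left-hand side equals
\[
\ip{[[y,a],b]}{c}+\ip{[a,[y,b]]}{c}+\ip{[y,c]}{[a,b]}.
\]
By \eqref{eq:C3} and \eqref{eq:C2}, the first two terms are
\begin{align*}
\ip{[[y,a],b]}{c}&=\rho(c)C(y,a,b)+\rho(b)C(y,c,a)+\ip{[y,a]}{[b,c]},\\
\ip{[a,[y,b]]}{c}&=\rho(a)C(y,b,c)+\ip{[y,b]}{[c,a]}.
\end{align*}
Adding the three terms gives \eqref{eq:jac}.
\end{proof}

\end{document}
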